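\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prp}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rmk}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\bm G}
\newcommand{\HH}{\bm H}
\newcommand{\dd}{\mathrm d}

\title[One-dimensional inelastic Boltzmann equation]{One-dimensional inelastic Boltzmann equation: global attraction of the self-similar profile for moderately hard potentials and a comparison principle up to hard spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

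\begin{document}

\begin{abstract}
We consider the inelastic Boltzmann equation on the line with collision kernel $|\cdot|^\g$. For any degree of inelasticity and for $\g>0$ below a computable threshold, we show that the self-similar profile attracts every solution issued from a non-Dirac measure with finite first moment. The rate is optimal, and the convergence takes place in $L^1$ for integrable data, with no regularity assumption. This strengthens the uniqueness theorem of Alonso, Bagland, Ca\~nizo, Lods and Throm and proves the Ernst--Brito conjecture in this regime. In the whole range $0<\g\le1$ we establish a comparison principle for the convex order. It determines the profile, and all long-time limits of rescaled solutions, up to an explicit dilation factor, equal to $2$ for sticky particles.
\end{abstract}

\maketitle

\section{Introduction}

This paper describes the large-time behaviour of a freely cooling one-dimensional granular gas whose collision rate grows with the relative velocity.

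\subsection{The equation and its self-similar form}
Fix $a\in[\frac12,1)$ and $\g\in(0,1]$, and set
$$b=1-a,\qquad c=ab,\qquad x_\theta=\theta x+(1-\theta)y\quad(0\le\theta\le1).$$
Two particles with velocities $x,y$ collide at rate $|x-y|^\g$ and leave with velocities $x_a,x_b$. Sticky particles correspond to $a=\frac12$ and hard spheres to $\g=1$. The model with $\g=0$ (Maxwell interactions) was introduced in \cite{BK}. The velocity distribution solves
\begin{equation}\label{eq:B}
\partial_sf=\Q_\g(f,f),
\end{equation}
where, with $\Delta\varphi(x,y)=\varphi(x_a)+\varphi(x_b)-\varphi(x)-\varphi(y)$,
$$\langle\Q_\g(\mu,\nu),\varphi\rangle=\frac12\iint|x-y|^\g\,\Delta\varphi(x,y)\,\mu(\dd x)\nu(\dd y).$$
Mass and momentum are conserved, so we work in the set $\PP$ of probability measures with finite first moment and mean zero. Energy is lost and $f(s)$ concentrates at the origin. Let $D_\lambda\mu$ be the image of a measure $\mu$ under $x\mapsto\lambda x$. The rescaled solution
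\begin{equation}\label{eq:g}
g(t)=D_{e^{ct}}f(s),\qquad e^{c\g t}=1+c\g s,
\end{equation}
satisfies $\partial_tg+c\,\partial_x(xg)=\Q_\g(g,g)$, whose steady states solve
\begin{equation}\label{eq:steady}
c\,\partial_x(x\G)=\Q_\g(\G,\G).
\end{equation}

We test \eqref{eq:B} against the functions $(\cdot-z)_+$. Put
$$U_\mu(z)=\int(x-z)_+\,\mu(\dd x),\qquad k(A,B)=(A+B)^\g\min\{A,\,B,\,b(A+B)\}.$$
Distinguishing the position of $z$ with respect to $x_a$ and $x_b$, one finds
$$-\langle\Q_\g(\mu,\mu),(\cdot-z)_+\rangle=\K[\mu](z):=\iint k\big((x-z)_+,(z-y)_+\big)\,\mu(\dd x)\mu(\dd y).$$
This is finite for every $\mu\in\PP$, since $k\le 2^\g AB^\g$.

\begin{defi}\label{def}
A \emph{solution} is a narrowly continuous curve $f:[0,\infty)\to\PP$ such that
\begin{equation}\label{eq:U}
U_{f(s)}(z)=U_{f(0)}(z)-\int_0^s\K[f(s')](z)\,\dd s',\qquad s\ge0,\ z\in\R.
\end{equation}
A \emph{profile} is a measure $\G\in\PP\setminus\{\delta_0\}$ such that $F(s)=D_{(c\g s)^{-1/\g}}\G$ is a solution from any positive time on.
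\end{defi}

Since $1+\g\le2$, weak solutions of \eqref{eq:B} with bounded energy are solutions in this sense. Likewise, weak solutions of \eqref{eq:steady} in $\PP$ with finite positive energy are profiles. We use the following result of Alonso, Bagland, Cheng and Lods.

\begin{theo}[{\cite[Theorems 1.4--1.6]{ABCL}}]\label{theo:ABCL}
For every $f_0\in\PP$ with finite energy, \eqref{eq:B} has a weak solution with datum $f_0$ and bounded energy. Equation \eqref{eq:steady} has a weak solution in $\PP$ with finite positive energy, and every such solution is absolutely continuous.
\end{theo}

Solutions then exist for all data in $\PP$, see Appendix \ref{app:cauchy}. Their uniqueness plays no role below.

\subsection{The problem and the main results}
Following Ernst and Brito \cite{EB}, one expects that there is a single profile and that it attracts all rescaled solutions. For $\g=0$ this is known. The profile with unit energy is, for every $a$,
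$$\HH(x)=\frac{2}{\pi(1+x^2)^2},\qquad\widehat\HH(\xi)=(1+|\xi|)e^{-|\xi|},$$
see \cite{BMP,BC}. Convergence holds in Fourier metrics \cite{PT,CT} and, for regular data, in strong norms \cite{FPTT,maxwell}.

For $\g>0$, the closest result is due to Alonso, Bagland, Ca\~nizo, Lods and Throm \cite[Theorem 1.2]{source} (see also \cite{long}). They show that, for $a=\frac12$ and $\g$ small, there is only one $L^1$ profile with finite moments of all orders less than $3$. They leave open whether this profile attracts the $L^1$ solutions, and at which rate. Our main result answers both questions. We write $W_1$ for the Wasserstein distance of order one and $\|\cdot\|$ for the total variation norm, which is the $L^1$ norm on densities.

\begin{theo}[\textit{\textbf{Global attraction}}]\label{theo:main}
Let $a\in[\frac12,1)$. There are computable constants $\g^\dagger>0$ and $\sigma>c\g^\dagger$, depending only on $a$, such that the following holds for $\g\in(0,\g^\dagger)$.
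\begin{enumerate}
\item There is exactly one profile $\G$.
\item For every solution with $f(0)\ne\delta_0$ there is $\beta\in\R$ such that, as $t\to\infty$,
\begin{equation}\label{eq:main}
W_1\big(g(t),\G\big)=O(e^{-c\g t}),\qquad W_1\big(g(t),D_{\lambda_\beta(t)}\G\big)=O(e^{-\sigma t}),
\end{equation}
where $\lambda_\beta(t)=(1+\beta e^{-c\g t})^{-1/\g}$.
\item Both estimates in \eqref{eq:main} hold in total variation if and only if $f(s)$ has a nonzero absolutely continuous part for some $s\ge0$. In particular,
$$\|g(t)-\G\|=O(e^{-c\g t})\qquad\text{whenever }f(0)\in\PP\cap L^1(\R).$$
\end{enumerate}
The implied constants depend on the solution. The exponent $c\g$ is optimal in both distances.
\end{theo}

In the original variables, \eqref{eq:main} says that the relative error between $f(s)$ and $F(s)$ is $O(1/s)$. After a suitable time shift of $F$ it drops to $O(s^{-\sigma/(c\g)})$.

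Our second result needs no smallness. For $\mu,\nu\in\PP$ we write $\mu\preceq\nu$ when $U_\mu\le U_\nu$. This is the \emph{convex order}: it means that $\int\varphi\,\dd\mu\le\int\varphi\,\dd\nu$ for all convex $\varphi$, see \cite[Section 3.A]{SS}.

\begin{theo}[\textit{\textbf{Uniqueness and attraction up to a dilation}}]\label{theo:all}
Let $a\in[\frac12,1)$ and $\g\in(0,1]$. Let $\G$ be any profile and $F$ the associated self-similar solution.
\begin{enumerate}
\item Every solution satisfies $f(s)\preceq D_{1/b}F(s)$ for all $s>0$. All its moments are bounded on $[s_0,\infty)$ for each $s_0>0$.
\item If $f(0)\neq\delta_0$, every narrow limit point $\mu$ of $g(t)$ as $t\to\infty$ satisfies
$$D_b\G\preceq\mu\preceq D_{1/b}\G.$$
In particular this holds when $\mu$ is any other profile.
\end{enumerate}
\end{theo}

\subsection{Notations}
We set $M_p(\mu)=\int|x|^p\mu(\dd x)$ and $\hat\mu(\xi)=\int e^{-i\xi x}\mu(\dd x)$, and we identify densities with measures. The gain term and the collision frequency are
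$$\langle\Q^+_\g(\mu,\nu),\varphi\rangle=\frac12\iint|x-y|^\g\big(\varphi(x_a)+\varphi(x_b)\big)\mu(\dd x)\nu(\dd y),\qquad\Sigma_\mu(x)=\int|x-y|^\g\mu(\dd y).$$
Thus $\Q_\g(\mu,\mu)=\Q_\g^+(\mu,\mu)-\Sigma_\mu\,\mu$. We also use
$$|h|_*=\sup_{\xi\neq0}\frac{|\hat h(\xi)|}{|\xi|^{9/4}},\qquad\sigma_p=1-a^p-b^p-cp.$$
The function $p\mapsto\sigma_p$ is strictly concave and vanishes at $2$ and $3$, so it is positive in between.

\subsection{Strategy and intermediate results}
Both theorems are proved at the level of the second primitive $U_f$. The kernel $k$ is comparable, within the factor $b^{-\g}$, to a kernel which is concave in each variable. This yields a maximum principle, from which Theorem \ref{theo:all} follows.

\begin{prp}[\textit{\textbf{Comparison principle}}]\label{prp:comp}
Let $\g\in(0,1]$. For any two solutions $f,\tilde f$ and any $s\ge0$,
$$\sup_\R\big(U_{f(b^{-\g}s)}-U_{\tilde f(s)}\big)\le\sup_\R\big(U_{f(0)}-U_{\tilde f(0)}\big).$$
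\end{prp}

For Theorem \ref{theo:main} we rescale the solution and a profile to unit energy, as is customary for Maxwell models \cite{PT}. This removes the slowest mode. Call the results $u(\tau)$ and $v$, where $\tau=-\frac1{2c}\log M_2(f(s))$.

\begin{prp}[\textit{\textbf{Weak stability}}]\label{prp:weak}
There is $\kappa>0$, depending only on $a$, such that for $\g$ small, any profile and any solution with $f(0)\ne\delta_0$,
$$\int|U_{u(\tau)}-U_v|\,(1+|x|^{1/2})\,\dd x=O(e^{-\kappa\tau}).$$
\end{prp}

\begin{prp}[\textit{\textbf{Strong stability}}]\label{prp:strong}
If moreover $f(s)$ is not singular for some $s$, then $\|u(\tau)-v\|=O(e^{-\kappa\tau})$ for $\g$ small, with $\kappa>0$ depending only on $a$.
\end{prp}

The function $U_u-U_v$ obeys, up to a small error, the forward equation of a Markov jump process. We control it by three coupled norms. Only the profile has to be regular in this argument, so we avoid the time-dependent $L^2$ bounds identified as an obstacle in \cite{ABCL,source}. Strong convergence is obtained afterwards, by showing that the bounded part of $u$ grows until it carries almost all the mass.

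\subsection{Main features and limits of the results}
Compared with \cite{source}, Theorem \ref{theo:main} replaces uniqueness by global attraction, allows any $a$, and requires only a first moment. Its proof does not use the results of \cite{source,maxwell}.

The natural conjecture is that Theorem \ref{theo:main} holds for all $\g\in(0,1]$. \emph{We do not prove this.} Beyond $\g^\dagger$ we only have Theorem \ref{theo:all}, and exact uniqueness is left open. We have not evaluated $\g^\dagger$ and do not claim that it exceeds the threshold of \cite{source}.

Several ideas are borrowed. Perturbation from a solvable model is the method of \cite{MM} for nearly elastic spheres, of \cite{CaTh} for coagulation, and of \cite{source}. The contraction of $|\cdot|_*$ under Maxwell collisions is classical \cite{PT,CT}. The quantity $\int|U_\mu-U_\nu|$ is Zolotarev's distance of order two. Combining a Lyapunov weight with a regular part of the jump kernel is in the spirit of Harris' theorem \cite{HM}. The criterion in Theorem \ref{theo:main}(3) is the analogue of Prokhorov's criterion for the central limit theorem in total variation \cite{Pr}.

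\subsection{Organisation of the paper}
Section \ref{sec:comp} proves Proposition \ref{prp:comp} and Theorem \ref{theo:all}. Section \ref{sec:unif} contains estimates which are uniform as $\g\to0$. Sections \ref{sec:weak} and \ref{sec:strong} prove the weak and the strong parts of Theorem \ref{theo:main}. Auxiliary facts are gathered in the Appendix.

\section{Comparison in the convex order}\label{sec:comp}

In this section $\g\in(0,1]$ is arbitrary.

\subsection{The maximum principle}
\begin{lem}\label{lem:k}
The function $k_0(A,B)=\min\{AB^\g,\,A^\g B,\,b(AB^\g+A^\g B)\}$ is concave and nondecreasing in each variable, vanishes on the axes, and satisfies $k_0\le k\le b^{-\g}k_0$.
\end{lem}
\begin{proof}
The first properties are preserved by minima. For the bounds, symmetry and homogeneity allow us to take $B=1$ and $A\le1$. Then
$$k_0=\min\{A,\,b(A+A^\g)\},\qquad k=(1+A)^\g\min\{A,\,b(1+A)\},$$
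so $k_0\le k$. Next, $k\le2^\g A\le b^{-\g}A$. Bounding the minimum in $k$ by a geometric mean gives also
$$k\le b^{1-\g}A^\g(1+A)\le b^{-\g}\,b(A^\g+A).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:comp}]
Let $f_1(s)=f(b^{-\g}s)$, $f_2(s)=\tilde f(s)$ and $V=U_{f_1}-U_{f_2}$. By \eqref{eq:U} and Jensen's inequality, $U_{\delta_0}\le U_{f_i(s)}\le U_{f_i(0)}$. Hence $V(s,z)\to0$ as $|z|\to\infty$, uniformly in $s$. The measures $f_i(s)$ are uniformly integrable for the same reason, so $V$ is continuous and is $C^1$ in $s$.

We claim that $\partial_sV(s,z)\le0$ whenever $z$ maximises $V(s,\cdot)$. At such a point, for all $r\in(0,\infty]$,
\begin{align*}
\int\min\{(x-z)_+,r\}\,(f_1-f_2)(\dd x)&=V(z)-V(z+r)\ge0,\\
\int\min\{(z-y)_+,r\}\,(f_1-f_2)(\dd y)&=V(z)-V(z-r)\ge0.
\end{align*}
The second identity uses that $f_1$ and $f_2$ have the same mass and mean. Every continuous, concave, nondecreasing function on $[0,\infty)$ vanishing at $0$ is a positive mixture of the functions $\min\{\cdot,r\}$. Define $\K_0$ as $\K$, with $k_0$ in place of $k$. Replacing $f_1$ by $f_2$ first in the variable $x$ and then in $y$, we get $\K_0[f_1](z)\ge\K_0[f_2](z)$. By Lemma \ref{lem:k},
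$$\partial_sV=\K[f_2]-b^{-\g}\K[f_1]\le b^{-\g}\big(\K_0[f_2]-\K_0[f_1]\big)\le0,$$
which proves the claim.

Let $\eta,T>0$. If $V-\eta s$ exceeded $\sup V(0,\cdot)\ge0$ somewhere on $[0,T]\times\R$, it would attain its maximum at a point with $s>0$. There $\partial_sV\ge\eta$, contradicting the claim. We conclude by letting $\eta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:all}}
For $\mu\in\PP$, the function $U_\mu-U_{\delta_0}$ is nonnegative, $1$-Lipschitz and maximal at $0$. At a point $z$ it is at most $\int(|x|-|z|)_+\mu(\dd x)$. Considering $|z|\le R$ and $|z|>R$ separately, we obtain
\begin{equation}\label{eq:start}
U_\nu(0)\ge U_\mu(0)+R\quad\Longrightarrow\quad U_\mu-U_\nu\le\int(|x|-R)_+\,\mu(\dd x).
\end{equation}

\emph{Upper bound.} As $\eta\to0$ we have $U_{F(\eta)}(0)\to\infty$, so $\sup(U_{f(0)}-U_{F(\eta)})\to0$ by \eqref{eq:start}. Proposition \ref{prp:comp} with $\tilde f=F(\eta+\cdot)$ gives in the limit
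$$f(s)\preceq F(b^\g s)=D_{1/b}F(s).$$
In particular $(g(t))_{t\ge1}$ is uniformly integrable. Along a sequence on which $g(t)\to\mu$ we thus have $U_{g(t)}\to U_\mu$, and $\mu\preceq D_{1/b}\G$.

\emph{Lower bound.} Let $R=\frac12U_{f(0)}(0)>0$ and $\eta>0$. For $s$ large, $U_{F(\eta s)}(0)\le R$. Apply Proposition \ref{prp:comp} to the pair $F(\eta s+\cdot)$, $f$. With \eqref{eq:start}, it gives
$$U_{F((\eta+b^{-\g})s)}-U_{f(s)}\le\int(|x|-R)_+\,F(\eta s,\dd x)=o(s^{-1/\g}).$$
Since $U_{D_\lambda\mu}=\lambda U_\mu(\cdot/\lambda)$, rescaling yields $D_\lambda\G\preceq\mu$ for $\lambda=(\eta+b^{-\g})^{-1/\g}$. Now let $\eta\to0$.

\emph{Moments.} By the upper bound, it suffices to show that the profile of Theorem \ref{theo:ABCL} has all its moments. Suppose $M_p(\G)<\infty$ for some $p\ge2$. Integrate \eqref{eq:U}, written for $F$ between two positive times, against $|z|^{p-2}$. This shows that the nonnegative function $-|x-y|^\g\Delta(|\cdot|^p)(x,y)$ is integrable for $\G\otimes\G$. For fixed $y$ it is equivalent to $(1-a^p-b^p)|x|^{p+\g}$ as $|x|\to\infty$. Hence $M_{p+\g}(\G)<\infty$, and we conclude by induction. \qed

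\begin{rmk}
The factor $b$ is lost only because $k$ is convex in $A$ near $A=0$. Suppose instead that $b$ is drawn uniformly from $[0,\frac12]$ at each collision. Then $k$ becomes $AB(A+B)^{\g-1}$, which is concave and nondecreasing in each variable, and the two bounds above hold with no loss. For that model and every $\g\in(0,1]$, any profile therefore attracts all solutions other than $\delta_0$, and is unique. For $\g=1$ it is given by $U_{F(s)}(z)=z/(e^{sz}-1)$.
\end{rmk}

\section{Uniform estimates in the limit $\g\to0$}\label{sec:unif}

From now on $\g\le\frac18$, and $C,\kappa$ denote computable positive constants depending only on $a$. We assume that $\g$ lies below a computable threshold depending only on $a$, which we lower finitely many times. A property holds \emph{eventually} if it holds after some time, which may depend on the solution. We set
$$\e=\g^{1/4},\qquad r_\g=\g^{1/3},$$
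and note that $\g|\log\g|\le C\e$.

\subsection{The equation at unit energy}
Let $f$ be a solution with $f(0)\ne\delta_0$. For $s>0$ its energy is finite by Theorem \ref{theo:all} and positive by \eqref{eq:ac}. It decreases strictly to $0$. Define
$$e^{-2c\tau}=M_2(f(s)),\qquad u(\tau)=D_{e^{c\tau}}f(s),\qquad\Theta(u)=\frac12\iint|x-y|^{2+\g}u(\dd x)u(\dd y).$$
Then $M_2(u)=1$, and $\Theta(u)\ge1$ by Jensen's inequality. Since $\Delta(|\cdot|^2)=-2c|x-y|^2$, we find
\begin{equation}\label{eq:u}
\frac{\dd}{\dd s}e^{c\g\tau}=c\g\,\Theta(u),\qquad\partial_\tau u+c\,\partial_x(xu)=\frac{\Q_\g(u,u)}{\Theta(u)}.
\end{equation}
The collision rate in the second equation is $q(x,y)=|x-y|^\g/\Theta(u)$. A profile $\G$ gives a stationary solution $v$ of \eqref{eq:u}, and the first identity shows that
\begin{equation}\label{eq:scale}
\G=D_{\Theta(v)^{-1/\g}}\,v.
\end{equation}
Whatever holds eventually for all $u$ holds for $v$. By Theorems \ref{theo:all} and \ref{theo:ABCL}, $v\in L^1(\R)$.

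\begin{lem}\label{lem:mom}
Eventually $M_{11/4}(u)\le C$ and $1\le\Theta(u)\le1+C\g$.
\end{lem}
\begin{proof}
Let $p=11/4$. For $|y|\le|x|$,
$$|x-y|^\g\Delta(|\cdot|^p)\le-(1-a^p-b^p)\big(|x|^{p+\g}+|y|^{p+\g}\big)+C|x|^{p+\g-1}|y|.$$
Indeed, for $x=1$ the left side is bounded on $|y|\le1$ and Lipschitz on $|y|\le\frac12$, uniformly in $\g$, and there is equality at $y=0$. Since $p+\g-1\le2$, we deduce
$$\frac{\dd}{\dd\tau}M_p\le cpM_p-(1-a^p-b^p)\frac{M_{p+\g}}{\Theta}+C.$$
The map $\phi\mapsto\phi(x)-\phi(y)$ has norm at most $\sqrt2$ from $L^2(u)$ to $L^2(u\otimes u)$, and at most $2$ on $L^\infty$. The Riesz--Thorin theorem then gives $\Theta\le2^\g M_{2+\g}$. By log-convexity of moments, $M_pM_{2+\g}\le M_{p+\g}M_2=M_{p+\g}$. Hence $M_{p+\g}/\Theta\ge2^{-\g}M_p$, and $\frac{\dd}{\dd\tau}M_p\le-\frac12\sigma_pM_p+C$. This proves the first bound. The second follows from $r^\g-1\le4\g r^{1/4}$, valid for $r\ge0$.
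\end{proof}

In particular, eventually,
\begin{equation}\label{eq:q}
|q(x,y)-1|\le C\g\big(1+|x-y|^{1/4}\big)+\big(1-|x-y|^\g\big)_+ .
\end{equation}

\subsection{Approach to the Maxwell profile}
\begin{lem}\label{lem:close}
Eventually $|u-\HH|_*\le C\g$ and, for all $x\in\R$,
\begin{gather}
u\big([x-r_\g,x+r_\g]\big)\le C\e,\qquad\int q(x,y)\,u(\dd y)\ge1-C\e,\label{eq:conc}\\
\int|q(x,y)-1|\,(1+|y|)^{1/4}u(\dd y)\le C\e\,(1+|x|)^{1/4}.\label{eq:small}
\end{gather}
The same bounds hold, with the same $q$, when the measure $u$ is replaced by $v$.
\end{lem}
\begin{proof}
Let $\mathcal R=\Q_\g(u,u)/\Theta(u)-\Q_0(u,u)$, so that $\langle\mathcal R,\varphi\rangle=\frac12\iint(q-1)\Delta\varphi\,u\otimes u$. This vanishes for $\varphi=x^2$, by the definition of $\Theta$. Hence $\widehat{\mathcal R}(\xi)=\langle\mathcal R,\varphi\rangle$ for $\varphi=e^{-i\xi x}+\frac12\xi^2x^2$. As $|\varphi''(x)|\le2|\xi|^{9/4}|x|^{1/4}$, we have
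$$|\Delta\varphi|\le C|\xi|^{9/4}|x-y|^2(|x|+|y|)^{1/4}.$$
Now \eqref{eq:q}, the bound $r^2(1-r^\g)_+\le\g$ and Lemma \ref{lem:mom} give $|\mathcal R|_*\le C\g$. Lemma \ref{lem:fourier}, with $h=u-\HH$ and $S=\frac12(u+\HH)$, proves the first claim.

By Esseen's concentration inequality \cite{Es},
$$u([x-r,x+r])\le Cr\int_{|\xi|\le1/r}|\hat u|\,\dd\xi\le Cr+C\g r^{-9/4}.$$
For $r=r_\g$ this is at most $C\e$. If $|x-y|>r_\g$, then $1-|x-y|^\g\le\g|\log r_\g|\le C\e$. Together with \eqref{eq:q}, this gives the remaining bounds.
\end{proof}

\subsection{A regular part of the profile}
\begin{lem}\label{lem:flat}
The function $v^\flat=\min\{|x|,1\}\,v$ satisfies $\int v^\flat\ge\kappa$ and $|\widehat{v^\flat}(\xi)|\le C/(1+|\xi|)$.
\end{lem}
\begin{proof}
For $R\ge1$ we have $1=M_2(v)\le R^2\int v^\flat+R^{-3/4}M_{11/4}(v)$, which gives the first bound. By \eqref{eq:u}, $\|\partial_x(xv)\|\le C$. The integrable function $xv$ therefore has supremum and total variation at most $C$. The same holds for $v^\flat=|xv|/\max\{1,|x|\}$, and the second bound follows.
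\end{proof}

\section{Stability and uniqueness}\label{sec:weak}

\subsection{The equation for the second primitive}
Let $u,v$ be as above. We consider only times at which the estimates of Section \ref{sec:unif} hold. Set
$$h=u-v,\qquad S=\tfrac12(u+v),\qquad V=U_u-U_v .$$
Then $V''=h$, and $\int V=0$ because $u$ and $v$ have the same energy. We follow the three quantities
$$X_0=\int|V|\,\dd x,\qquad X_1=\int|V|\,|x|^{1/2}\dd x,\qquad Y=|h|_*=\sup_{\xi\ne0}\frac{|\hat V(\xi)|}{|\xi|^{1/4}},$$
and write $X=X_0+X_1$. All of them are continuous in $\tau$, and $X\le C$.

By \eqref{eq:U} and \eqref{eq:u},
\begin{equation}\label{eq:V}
\partial_\tau V+c\,\partial_x(xV)=\Phi:=2cV-\frac{\K[u]-\K[v]}{\Theta(u)}+\Psi,\qquad\Psi=\Big(\frac1{\Theta(v)}-\frac1{\Theta(u)}\Big)\K[v].
\end{equation}
This holds classically along each line $x=e^{c\tau}x_0$. Since all moments are finite, it follows that for a.e.\ $\tau$
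\begin{equation}\label{eq:dX}
X_0'=\int\Phi\operatorname{sgn}V,\qquad X_1'=\frac c2X_1+\int\Phi\,|x|^{1/2}\operatorname{sgn}V .
\end{equation}

We compute $\Phi$ by duality. If $\psi=\varphi''$ is continuous, Taylor's formula gives
\begin{align*}
\Delta\varphi&=-(x-y)^2\int_0^1\min\{\theta,1-\theta,b\}\,\psi(x_\theta)\,\dd\theta,\\
\partial_x\Delta\varphi&=-(x-y)\int_0^1\big(a\mathbf 1_{\theta>a}+b\mathbf 1_{\theta>b}\big)\psi(x_\theta)\,\dd\theta .
\end{align*}
Use $\Q_\g(u,u)-\Q_\g(v,v)=2\Q_\g(h,S)$ and integrate by parts twice in $x$. We obtain
\begin{multline}\label{eq:dual}
\int\Phi\psi=2c\int V\psi+\int\Psi\psi\\
+\iint V(x)\,q(x,y)\Big[a^2\psi(x_a)+b^2\psi(x_b)-\psi(x)+\g\int_0^1n(\theta)\psi(x_\theta)\,\dd\theta\Big]S(\dd y)\,\dd x,
\end{multline}
where
$$n(\theta)=(1-\g)\min\{\theta,1-\theta,b\}-2a\mathbf 1_{\theta>a}-2b\mathbf 1_{\theta>b},\qquad|n|\le2 .$$
Both sides of \eqref{eq:dual} are integrals of $\psi$ against measures. The identity thus extends to all Borel $\psi$ of polynomial growth.

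The term $\Psi$ is small. Indeed, $\int V=0$ and \eqref{eq:small} give
\begin{equation}\label{eq:Theta}
|\Theta(u)-\Theta(v)|=(2+\g)(1+\g)\,\Theta(u)\Big|\iint V(x)(q-1)\,S(\dd y)\,\dd x\Big|\le C\e X .
\end{equation}
Moreover $\int\K[v](1+|x|^{1/2})\le C(1+M_{5/2+\g}(v))\le C$. Hence
\begin{equation}\label{eq:Psi}
\int|\Psi|\,(1+|x|^{1/2})\le C\e X .
\end{equation}
Since $2c=1-a^2-b^2$, formulas \eqref{eq:dual}, \eqref{eq:small} and \eqref{eq:Psi} show that $\Phi=\Phi_0+\Phi_1$, where
\begin{equation}\label{eq:split}
\int\Phi_0\psi=\iint V(x)\Big[a^2\big(\psi(x_a)-\psi(x)\big)+b^2\big(\psi(x_b)-\psi(x)\big)\Big]S(\dd y)\,\dd x
\end{equation}
and
\begin{equation}\label{eq:Phi1}
\int|\Phi_1|\,(1+|x|^{1/4})\le C\e X .
\end{equation}

\subsection{Three differential inequalities}
\begin{lem}\label{lem:three}
Eventually, in the sense of upper right derivatives,
\begin{align}
X_1'&\le-\kappa X_1+CX_0,\label{eq:1}\\
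X_0'&\le-\kappa X_0+C\sqrt{XY}+C\e X,\label{eq:2}\\
Y'&\le-\kappa Y+C\e X.\label{eq:3}
\end{align}
\end{lem}
\begin{proof}
The right sides are continuous and $X_0,X_1$ are locally Lipschitz. It is therefore enough to prove \eqref{eq:1} and \eqref{eq:2} almost everywhere.

Take $\psi=|x|^{1/2}\operatorname{sgn}V$ in \eqref{eq:dual} and use $|x_\theta|^{1/2}\le\theta^{1/2}|x|^{1/2}+|y|^{1/2}$. The bracket, multiplied by $V(x)$, is at most
$$|V(x)|\Big[-\big(1-a^{5/2}-b^{5/2}-2\g\big)|x|^{1/2}+2|y|^{1/2}\Big].$$
By \eqref{eq:dX}, \eqref{eq:conc} and \eqref{eq:Psi},
$$X_1'\le-\sigma_{5/2}X_1+C\int|V|\,(1+|x|^{1/4})+C\e X.$$
Young's inequality applied to $|x|^{1/4}$ gives \eqref{eq:1}.

Next take $\psi=\operatorname{sgn}V$ in \eqref{eq:split}. Then $V(x)(\psi(x_\theta)-\psi(x))\le0$ everywhere. We may thus discard the term in $b^2$ and replace $S$ by the smaller measure $\frac12v^\flat$. This gives
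$$\int\Phi_0\operatorname{sgn}V\le\frac{a^2}2\Big(\|P\|_{L^1}-X_0\int v^\flat\Big),\qquad P=D_aV*D_bv^\flat .$$
By Lemma \ref{lem:flat}, $|\hat P(\xi)|\le CY|\xi|^{1/4}/(1+|\xi|)$, so $\|P\|_{L^2}\le CY$. Also $\int|P||x|^{1/2}\le CX$. Therefore $\|P\|_{L^1}\le CR^{1/2}Y+CR^{-1/2}X$ for all $R>0$. Optimising in $R$ and using \eqref{eq:Phi1}, we get \eqref{eq:2}.

Finally, differentiating \eqref{eq:V} twice gives
$$\partial_\tau h+c\,\partial_x(xh)=2\Q_0(h,S)+\Phi_1''.$$
Since $\int\Phi=\int\Phi_0=0$, we have $\int\Phi_1=0$. Hence $|\Phi_1''|_*\le2\int|\Phi_1||x|^{1/4}\le C\e X$, and Lemma \ref{lem:fourier} yields \eqref{eq:3}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:weak}]
Fix $C,\kappa$ as in Lemma \ref{lem:three} and let $\eta=\min\{1,\kappa/(2C)\}$. Choose $\Lambda$, depending only on $a$, such that $C\sqrt{XY}\le\frac14\kappa\eta X+\frac12\kappa\Lambda Y$. Then $\mathcal L=X_0+\eta X_1+\Lambda Y$ satisfies
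$$\mathcal L'\le-\Big(\frac{\kappa\eta}4-C(1+\Lambda)\e\Big)X-\frac{\kappa\Lambda}2Y .$$
For $\g$ small this is at most $-\frac18\kappa\eta\mathcal L$. We conclude by Gronwall's lemma, since $X\le\mathcal L/\eta$.
\end{proof}

We record a consequence. Let $\phi$ be locally Lipschitz with $|\phi'(x)|\le1+|x|^{1/2}$, and let $\phi_\rho$ be its mollification at a scale $\rho\le1$. Then
$$|\langle h,\phi\rangle|\le|\langle h,\phi-\phi_\rho\rangle|+\Big|\int V\phi_\rho''\Big|\le C\rho+\frac{CX}\rho.$$
As $X\le C$, this gives
\begin{equation}\label{eq:lip}
|\langle h,\phi\rangle|\le C\sqrt X,\qquad\text{and in particular}\qquad W_1(u,v)\le C\sqrt X .
\end{equation}

\subsection{Proof of Theorem \ref{theo:main}(1) and (2)}\label{sec:back}
If $\widetilde\G$ is a second profile, the associated $u$ is constant in time. Hence $u=v$ by Proposition \ref{prp:weak}, and $\widetilde\G=\G$ by \eqref{eq:scale}.

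For a general solution define $\lambda(t)$ by $\lambda^{-\g}=e^{c\g(\tau-t)}/\Theta(v)$. By \eqref{eq:g} and \eqref{eq:scale},
\begin{equation}\label{eq:back}
g(t)-D_{\lambda(t)}\G=D_{e^{c(t-\tau)}}\big(u(\tau)-v\big).
\end{equation}
The first identity in \eqref{eq:u}, together with $\Theta\ge1$, shows that $t-\tau$ is bounded above for large $t$. Since $\dd s/\dd t=e^{c\g t}$, the same identity and \eqref{eq:Theta} give
$$\frac{\dd}{\dd t}\Big[e^{c\g t}\big(\lambda^{-\g}-1\big)\Big]=c\g\,e^{c\g t}\Big(\frac{\Theta(u)}{\Theta(v)}-1\Big)=O\big(e^{(c\g-\kappa)t}\big).$$
For $c\g<\kappa/2$ the bracket has a limit $\beta$, and
\begin{equation}\label{eq:lambda}
\lambda(t)=\lambda_\beta(t)+O(e^{-\kappa t}).
\end{equation}
Now $W_1(D_\lambda\G,D_{\lambda'}\G)=|\lambda-\lambda'|M_1(\G)$. So \eqref{eq:main} follows from \eqref{eq:lip}--\eqref{eq:lambda}, with any $\sigma\le\kappa/2$ and $c\g^\dagger<\sigma$.

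For each $\beta>-1$, the curve $D_{\lambda_\beta(t)}\G$ is itself a rescaled solution, coming from a time shift of $F$. Taking $\beta\ne0$ shows that the exponent $c\g$ is optimal. \qed

\section{Upgrading the convergence to $L^1$}\label{sec:strong}

In this section $f(s)$ has a nonzero absolutely continuous part for some $s$. By \eqref{eq:ac}, the same is true at all later times.

\subsection{Three consequences of Duhamel's formula}
Let $L=1/\g$ and $I=[-L,L]$, and put
$$\Gamma=\big\{(x,y)\in I^2:\ |x-y|>r_\g,\ \min\{|x|,|y|\}\le\sqrt L\big\}.$$
By \eqref{eq:conc} and Chebyshev's inequality, eventually
\begin{equation}\label{eq:sections}
u(\R\setminus I)\le\e,\qquad u\{y:(x,y)\notin\Gamma\}\le C\e\quad\text{for all }x\in I .
\end{equation}
On $\Gamma$ we have $q\ge1-C\e$. We also have $|x_a|\le aL+\sqrt L\le e^{-c}L$ there, because $ae^c<1$. On $I$ the loss rate satisfies $\Sigma_u/\Theta\le(L+1)^\g\le1+C\e$.

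Let $\mathcal G(\tau)$ be the image of $\mathbf 1_\Gamma\,u(\tau)\otimes u(\tau)$ under $(x,y)\mapsto x_a$. Formula \eqref{eq:duh}, written for $u$, gives eventually
\begin{equation}\label{eq:lower}
\mathbf 1_Iu(\tau)\ge\int_{1/100}^1D_{e^{c\alpha}}\mathcal G(\tau-\alpha)\,\pi(\dd\alpha),\qquad\pi(\dd\alpha)=(1-C\e)e^{-\alpha}\dd\alpha .
\end{equation}
The mass of $\pi$ on $[\frac1{100},1]$ lies between $0.6$ and $1$.

Secondly, $\|\Q_\g(u,u)/\Theta-\Q_0(u,u)\|\le C\e$ by \eqref{eq:small}. Hence, for $\tau_1$ large and $\tau>\tau_1$,
\begin{equation}\label{eq:wild}
\Big\|u(\tau)-\int_0^{\tau-\tau_1}e^{-\alpha}D_{e^{c\alpha}}\big(D_au*D_bu\big)(\tau-\alpha)\,\dd\alpha\Big\|\le C\e+e^{\tau_1-\tau}.
\end{equation}

Thirdly, for each large $\tau_0$ there is a bounded nonzero function $w_0\ge0$ such that
\begin{equation}\label{eq:seed}
\mathbf 1_Iu(\tau_0+\alpha)\ge D_{e^{c\alpha}}w_0,\qquad0\le\alpha\le1 .
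\end{equation}
To see this, measure velocities in the unit in which $f$ has energy $1$ at the time corresponding to $\tau_0-1$. At that time $f$ charges $[-2,2]$, and its absolutely continuous part charges some interval $[-R,R]$. By \eqref{eq:ac}, at every later time this part charges $[-R',R']$, where $R'=aR+2b$. After finitely many arbitrarily short steps it charges $[-3,3]$. Thus the absolutely continuous part of $u(\tau_0)$ charges $[-3e^c,3e^c]$. The first term of \eqref{eq:duh} then gives \eqref{eq:seed}.

\subsection{Decay of the Fourier transform}
\begin{lem}\label{lem:sup}
There is a number $\delta$, independent of the solution, with $\e\le\delta\le C\g^\kappa$, such that eventually $\sup_\xi|\hat u-\widehat\HH|\le\delta$.
\end{lem}
\begin{proof}
Let $\mu=\mathbf 1_Iu/u(I)$ and $m(\tau)=\inf_{|\xi|\ge1}(1-|\hat\mu(\tau,\xi)|)$. Put $m_0=\min\{\frac1{10},\frac12(1-\widehat\HH(b))\}$. By Lemma \ref{lem:close}, eventually $1-|\hat\mu(\xi)|\ge m_0$ for $b\le|\xi|\le1$. Consequently
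\begin{equation}\label{eq:var}
1-|\hat\mu(\xi)|^2\ge1.9\min\{m_0,m\}\qquad\text{for }|\xi|\ge b .
\end{equation}
Let $|\zeta|=1$ and $|\xi|\ge1$. Apply Lemma \ref{lem:var} to $\phi_1(x)=e^{-ia\xi x}$ and $\phi_2(y)=\zeta e^{ib\xi y}$. With \eqref{eq:sections}, it gives
$$\int|e^{-i\xi x}-\zeta|^2\,\mathcal G(\dd x)\ge(1-C\e)\big(2-|\hat\mu(a\xi)|^2-|\hat\mu(b\xi)|^2\big).$$
On the other hand, $2(1-|\hat\mu(\xi)|)=\min_{|\zeta|=1}\int|e^{-i\xi x}-\zeta|^2\mu(\dd x)$. Since $0.6\times1.9>1.1$, \eqref{eq:lower} and \eqref{eq:var} imply that $m$ satisfies \eqref{eq:renew}. By \eqref{eq:seed} and the Riemann--Lebesgue lemma,
$$m\ge\int w_0-\sup_{|\xi|\ge1}|\hat w_0|>0\qquad\text{on }[\tau_0,\tau_0+1].$$
Lemma \ref{lem:renew} shows that eventually $m\ge m_0$. Hence $|\hat u(\xi)|\le1-m_0/2$ for $|\xi|\ge1$.

Now let $\delta_j=\limsup_{\tau\to\infty}\sup_{|\xi|\ge b^{-j}}|\hat u|$, so that $\delta_j\le1-m_0/2$. By \eqref{eq:wild},
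$$\delta_{j+1}\le\delta_j^2+C\e\le(1-m_0/2)\delta_j+C\e.$$
Thus $\delta_j\le(1-m_0/2)^j+C\e$. Take the largest $j$ with $b^{-j}\le1/r_\g$. For $|\xi|\ge b^{-j}$, both $|\hat u|$ and $\widehat\HH$ are eventually at most $C\g^\kappa$. For $|\xi|\le b^{-j}$, Lemma \ref{lem:close} gives $|\hat u-\widehat\HH|\le C\e$.
\end{proof}

\subsection{Growth of the bounded part}
\begin{lem}\label{lem:TV}
Eventually $\|u-\HH\|\le C\delta^{2/3}$.
\end{lem}
\begin{proof}
Let $K=4/b$. For a finite measure $\mu\ge0$ with absolutely continuous part $\mu_{\rm ac}$, set
$$\T(\mu)=\int\min\{\mu_{\rm ac},K\}\,\dd x=\inf_{E\text{ Borel}}\big(\mu(\R\setminus E)+K|E|\big).$$
This functional is monotone and $1$-Lipschitz in total variation, and it does not decrease under $D_\lambda$ for $\lambda\ge1$. The second expression shows that
$$\T\Big(\int\mu_\alpha\,\pi(\dd\alpha)\Big)\ge\|\pi\|\inf_\alpha\T(\mu_\alpha)\qquad\text{for any measure $\pi\ge0$ with }\|\pi\|\le1.$$

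Put $w=\mathbf 1_I\min\{u_{\rm ac},K\}$ and $m(\tau)=\int w=\T(\mathbf 1_Iu)$. Let $W\le\mathcal G$ be the image of
$$\mathbf 1_\Gamma\big(u\otimes u-(u-w)\otimes(u-w)\big)$$
under $(x,y)\mapsto x_a$. By \eqref{eq:sections}, its mass is at least $m(2-m)-C\e m$. Moreover
$$W\le D_aw*D_bu+D_au*D_bw=W_1+W_2,$$
where $W_1$ is obtained by replacing $u$ with $\HH$, and $W_2$ by replacing $u$ with $u-\HH$. We have $W_1\le4/(\pi b)\le K/2$. By Plancherel's theorem and Lemma \ref{lem:sup}, $\|W_2\|_{L^2}^2\le C\delta^2\|w\|_{L^2}^2\le C\delta^2m$. Since $(W-K)_+\le W_2^2/(2K)$, we conclude that
\begin{equation}\label{eq:TG}
\T(D_au*D_bu)\ge\T(\mathcal G)\ge(1-C\delta)\,m(2-m).
\end{equation}

By \eqref{eq:lower} and \eqref{eq:TG}, $m$ satisfies \eqref{eq:renew} with $m_0=\frac1{10}$. By \eqref{eq:seed} and Lemma \ref{lem:renew}, $\ell:=\liminf_{\tau\to\infty}m\ge\frac1{10}$. Inserting \eqref{eq:TG} in \eqref{eq:wild} gives $\ell\ge\ell(2-\ell)-C\delta$. Hence $1-\ell\le C\delta$, that is, eventually $\|u-w\|\le C\delta$.

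Up to a measure of norm $C\delta$, the difference $D_au*D_bu-D_a\HH*D_b\HH$ therefore equals
$$D_a(u-\HH)*D_bw+D_a\HH*D_b(u-\HH).$$
This function has $L^2$ norm at most $C\delta$, and its modulus has first moment at most $C$. Its $L^1$ norm is thus at most $C\inf_R(\delta R^{1/2}+R^{-1})\le C\delta^{2/3}$. Since $\HH$ also satisfies \eqref{eq:wild}, the lemma follows.
\end{proof}

\subsection{Exponential decay}
\begin{proof}[Proof of Proposition \ref{prp:strong}]
Lemma \ref{lem:TV} applies to $v$ as well, so eventually $\|h\|\le C\delta^{2/3}$. Write $v=v_1+v_2$, with $v_1\in C_c^\infty(\R)$ and $\int(1+|y|)|v_2|\le\delta$. Then
\begin{align*}
\partial_\tau h+c\,\partial_x(xh)+\frac{\Sigma_u}{\Theta(u)}h
={}&\frac{\Q^+_\g(h,h+2v_2)-\Sigma_h\,v_2}{\Theta(u)}+\frac{2\Q^+_\g(h,v_1)-\Sigma_h\,v_1}{\Theta(u)}\\
&+\Big(\frac1{\Theta(u)}-\frac1{\Theta(v)}\Big)\Q_\g(v,v).
\end{align*}
We estimate the loss term and then the three terms on the right.

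The set $\{y:|y|\le2,\ |x-y|>r_\g\}$ has $u$-measure at least $\frac12$. On it, $|x-y|\ge r_\g(1+|x|)/5$. Hence $\Sigma_u/\Theta(u)\ge\kappa(1+|x|)^\g$.

We have $|x-y|^\g\le(1+|x|)^\g(1+|y|)^\g$, and $\int(1+|y|)^\g|h|\le C\delta^{1/3}$ by the Cauchy--Schwarz inequality. So the first term has norm at most $C\delta^{1/3}\int(1+|x|)^\g|h|$. For $\g$ small it is absorbed by half of the loss term.

Testing the second term against a Borel function $|\psi|\le1$ produces the quantities $\langle h,\phi_\theta\rangle$ for $\theta\in\{0,a,b\}$, where
$$\phi_\theta(x)=\int\psi(x_\theta)|x-y|^\g v_1(y)\,\dd y=\frac1{(1-\theta)^{1+\g}}\int\psi(z)|x-z|^\g\,v_1\Big(\frac{z-\theta x}{1-\theta}\Big)\dd z .$$
Since $|\cdot|^{\g-1}$ is locally integrable, $|\phi_\theta'(x)|\le C_v(1+|x|)^\g$, where $C_v$ depends on $a$, $\g$ and $v_1$. By \eqref{eq:lip}, the second term has norm at most $C_v\sqrt X$. By \eqref{eq:Theta}, the third has norm at most $CX$.

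Duhamel's formula now gives, in integrated form,
$$\frac{\dd}{\dd\tau}\|h\|\le-\kappa\|h\|+C_v\sqrt X.$$
The result follows from Proposition \ref{prp:weak}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}(3)]
If $f(s)$ is singular for all $s$, then $\|g(t)-\G\|=2$ for all $t$. Assume the contrary. By \eqref{eq:steady}, $\partial_x(x\G)$ is a nonzero $L^1$ function. Hence
$$\|D_\lambda\G-D_{\lambda'}\G\|\le|\log(\lambda/\lambda')|\;\|\partial_x(x\G)\|,$$
and the two sides are equivalent as $\lambda/\lambda'\to1$. Both estimates in total variation then follow from \eqref{eq:back}, \eqref{eq:lambda} and Proposition \ref{prp:strong}, after lowering $\sigma$ and $\g^\dagger$. Optimality follows as in Section \ref{sec:back}.
\end{proof}

\appendix
\section{Technical results}

\subsection{Solutions with finite first moment}\label{app:cauchy}
Let $f$ be a solution. Superposing the functions $(\cdot-z)_+$ shows that \eqref{eq:B} holds against $C_c^2(\R)$. Since $\|\Q_\g(f,f)\|$ is bounded, it holds as an identity between measures. Duhamel's formula follows:
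\begin{equation}\label{eq:duh}
f(s)=e^{-\int_{s_0}^s\Sigma_f}f(s_0)+\int_{s_0}^se^{-\int_{s'}^s\Sigma_f}\,\Q^+_\g\big(f(s'),f(s')\big)\,\dd s' .
\end{equation}
It implies that, for $s>s_0$,
\begin{equation}\label{eq:ac}
f(s_0)\ll f(s)\qquad\text{and}\qquad\Q_\g^+\big(f(s_0),f(s_0)\big)\ll f(s).
\end{equation}
The second relation uses the first at the intermediate times $s'$.

To construct a solution with datum $f_0\in\PP$, take finitely supported $f_0^j\preceq f_0$ converging to $f_0$, obtained by conditioning on finite partitions. The solutions given by Theorem \ref{theo:ABCL} satisfy $f^j(s)\preceq f_0$. They are therefore uniformly integrable, and uniformly Lipschitz in $s$ for $\|\cdot\|$. A subsequence converges narrowly for every $s$. The integrand in $\K$ is continuous and at most $C_z(1+|x|)(1+|y|)$, so \eqref{eq:U} passes to the limit.

\subsection{The Fourier norm}
The following estimate is classical, see \cite{PT,CT}.
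\begin{lem}\label{lem:fourier}
Let $\partial_\tau h+c\,\partial_x(xh)=2\Q_0(h,S)+\mathcal R$, where each $S(\tau)$ is a probability measure. Assume that $|h|_*$ is finite and continuous, and that $|\mathcal R|_*\le\omega$ with $\omega$ continuous. Then the upper right derivative of $|h|_*$ is at most $-\sigma_{9/4}|h|_*+\omega$.
\end{lem}
\begin{proof}
Put $J(\xi)=\hat h(a\xi)\hat S(b\xi)+\hat h(b\xi)\hat S(a\xi)+\widehat{\mathcal R}(\xi)$. Then
$$\hat h(\tau+\eta,\xi)=e^{-\eta}\hat h(\tau,e^{c\eta}\xi)+\int_0^\eta e^{-\alpha}J(\tau+\eta-\alpha,e^{c\alpha}\xi)\,\dd\alpha,$$
and $|J(\xi)|\le\big((a^{9/4}+b^{9/4})|h|_*+\omega\big)|\xi|^{9/4}$. Divide by $|\xi|^{9/4}$, take the supremum and let $\eta\to0$.
\end{proof}
The hypothesis on $|h|_*$ holds in both applications. Indeed, $|\mu-\nu|_*\le2\int|U_\mu-U_\nu||x|^{1/4}$ whenever $\mu,\nu\in\PP$ have the same finite energy.

\subsection{Two elementary lemmas}
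\begin{lem}\label{lem:var}
Let $\mu$ be a probability measure and $\Gamma\subset\R^2$ a symmetric Borel set. Assume that $\mu\{y:(x,y)\notin\Gamma\}\le\eta\le\frac12$ for $\mu$-a.e.\ $x$. Then, for complex-valued $\phi_1,\phi_2\in L^2(\mu)$,
$$\iint_\Gamma|\phi_1(x)-\phi_2(y)|^2\,\mu(\dd x)\mu(\dd y)\ge(1-2\eta)\big(\operatorname{Var}_\mu\phi_1+\operatorname{Var}_\mu\phi_2\big).$$
\end{lem}
\begin{proof}
Subtracting a common constant, we may assume that the means are $z$ and $-z$. The integral over $\R^2$ is then
$$J=\operatorname{Var}_\mu\phi_1+\operatorname{Var}_\mu\phi_2+4|z|^2\ge\int\big(|\phi_1|^2+|\phi_2|^2\big)\,\dd\mu.$$
Since $|\phi_1(x)-\phi_2(y)|^2\le2|\phi_1(x)|^2+2|\phi_2(y)|^2$, the integral over the complement of $\Gamma$ is at most $2\eta J$.
\end{proof}

\begin{lem}\label{lem:renew}
Let $m_0>0$, and let $m\ge0$ satisfy $\inf_{[\tau_0,\tau_0+1]}m>0$ and
\begin{equation}\label{eq:renew}
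m(\tau)\ge1.1\,\min\Big\{m_0,\ \inf_{[\tau-1,\,\tau-1/100]}m\Big\},\qquad\tau\ge\tau_0+1 .
\end{equation}
Then $m\ge m_0$ for all large $\tau$.
\end{lem}
\begin{proof}
Suppose that $m\ge m_1$ on $[T-1,T]$, where $T\ge\tau_0+1$ and $m_1\le m_0$. Advancing by steps of length $1/100$ gives $m\ge1.1\,m_1$ on $[T,\infty)$. Finitely many repetitions prove the claim.
\end{proof}

\end{document}
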